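\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^{d}}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal concentration of the ambiguity function]{On the optimal concentration of the ambiguity function on sets of given measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The $L^p$-norm of the ambiguity function $A(f)$ on a set $\Omega\subset\rdd$ of finite measure is known to have a maximizer among normalized $f\in L^2(\rd)$. We study the value of the maximum and the form of the maximizers. We show that there is a critical exponent $p_*=p_*(d)$, with $2<p_*<\infty$, such that a Gaussian on a centered ball is optimal among all functions and all sets of the same measure, for every value of that measure, if and only if $p\geq p_*$. For $p>p_*$ we find all the cases of equality, and hence the maximizers on every centered ball. The sharp bound also holds on small sets for every $p>0$ and on large sets for every $p>2$, whereas for $p=2$ it fails once the measure exceeds $(2d+4)^d/d!$. We obtain corresponding estimates, with a quadratic stability term, for the cross-ambiguity function of two arbitrary functions. We also prove compactness of maximizing sequences at the endpoint $p=1$.
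\end{abstract}
\maketitle

\section{Introduction and discussion of the main results}
The uncertainty principle limits how much of a time-frequency distribution can be placed in a given region of phase space. A basic example, coming from radar theory, is the \emph{cross-ambiguity function}
\[
A(f,g)(x,\omega)=\int_{\rd} f\Big(t+\frac x2\Big)\overline{g\Big(t-\frac x2\Big)}e^{-2\pi i t\cdot\omega}\,dt,\qquad f,g\in L^2(\rd),
\]
together with the \emph{ambiguity function} $A(f)=A(f,f)$. Throughout, $\Omega\subset\rdd$ is a measurable set of finite, positive measure. Nicola, Romero and Trapasso \cite[Theorem 1.1]{NRT} proved that
\begin{equation}\label{sup}
L_p(\Omega)=\sup\{\|A(f)\|_{L^p(\Omega)}:\ \|f\|_{L^2}=1\}
\end{equation}
is attained for $1\leq p<\infty$, and that for $p>1$ maximizing sequences are relatively compact up to time-frequency shifts. Existence theorems for other distributions followed in \cite{SST1,SST2,ST}.

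These results give neither the size of $L_p(\Omega)$ nor the maximizers. On the whole of $\rdd$ both are known for $p>2$, by Lieb's inequality \cite{L1}: the maximizers are Gaussians, such as $\vp(t)=2^{d/4}e^{-\pi|t|^2}$. It was suggested in \cite{NRT} that Gaussians should also be the maximizers on a ball. Nicola \cite{N} recently confirmed this for centered balls and $p=2$, by a reduction to the theorem of Lieb and Ostrover \cite{LO} on the Wigner distribution, and he observed that it is false for $p=1$. For general sets, Lieb's and H\"older's inequalities give bounds in terms of $|\Omega|$, which are not sharp; see \cite{J}.

The natural candidate for a sharp bound is an inequality of Faber--Krahn type. Let $\Omega^*$ be the ball centered at the origin with $|\Omega^*|=|\Omega|$. Our main result shows that this inequality is governed by a critical exponent, which is finite but strictly larger than $2$.

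\begin{theorem}\label{main}
For every $d\geq1$ there exists $p_*=p_*(d)$, with $2<p_*<\infty$, having the following property. For $0<p<\infty$, the inequality
\begin{equation}\label{FK}
\|A(f)\|_{L^p(\Omega)}\leq \|A(\vp)\|_{L^p(\Omega^*)}\|f\|_{L^2}^2
\end{equation}
holds for all $f\in L^2(\rd)$ and all $\Omega$ if and only if $p\geq p_*$.

Moreover, if $p>p_*$ and $f\neq0$, equality holds if and only if $f$ is a Gaussian and $\Omega$ is, up to a null set, a superlevel set of $|A(f)|$. In particular, on every centered ball the maximizers of \eqref{sup} are exactly the unimodular multiples of the time-frequency shifts of $\vp$.
\end{theorem}

For $d=1$ and $p\geq p_*$ this gives the optimal estimate
\[
L_p(\Omega)^p\leq \frac2p\big(1-e^{-p|\Omega|/2}\big).
\]

Here a \emph{Gaussian} is a function $e^{-\pi Mt\cdot t+b\cdot t+c}$, where $b,c$ are complex and $M$ is a complex symmetric matrix with positive definite real part. Two Gaussians are \emph{matched} if they have the same $M$. Let $\cG$ be the set of matched pairs of Gaussians of norm $1$, and let $\delta(f,g)$ be the distance from $(f,g)$ to $\cG$ in $L^2\times L^2$. The next result allows two different functions, contains a stability term, and reaches exponents below $p_*$.

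\begin{theorem}\label{main2}
There exist $m_0>0$ and $p_0<\infty$, depending only on $d$, and for each $p>2$ a number $m_1=m_1(p,d)<\infty$, such that the following holds. Assume one of the conditions
\begin{enumerate}
\item[(a)] $0<p<\infty$ and $|\Omega|\leq m_0$;
\item[(b)] $p_0\leq p<\infty$;
\item[(c)] $2<p<\infty$ and $|\Omega|\geq m_1$.
\end{enumerate}
Then, for some $c=c(p,d)>0$ and all $f,g$ with $\|f\|_{L^2}=\|g\|_{L^2}=1$,
\begin{equation}\label{stab}
\int_\Omega|A(f,g)|^p\leq\int_{\Omega^*}|A(\vp)|^p-c\,\min\{|\Omega|^{1+1/d},1\}\,\delta(f,g)^2 .
\end{equation}
\end{theorem}

Since $|A(f,g)|$ is the modulus of the short-time Fourier transform of $f$ with window $g$, this is a Faber--Krahn inequality for an arbitrary window. For the fixed window $g=\vp$ such an inequality is due to Nicola and Tilli \cite{NT}, and its stability to G\'omez, Guerra, Ramos and Tilli \cite{GGRT}. Those proofs use the analyticity of the Bargmann transform, which has no counterpart for other windows. Indeed, the $L^2$ theorem of \cite{NT} does not extend to them, even when $f=g$.

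\begin{proposition}\label{counter}
{\rm (i)} If $p=2$ and $m>(2d+4)^d/d!$, then \eqref{FK} fails for some Schwartz function $f$ and some bounded set $\Omega$ with $|\Omega|=m$.

{\rm (ii)} If $0<p<2$, then \eqref{FK} fails on every sufficiently large centered ball.
\end{proposition}

Thus the range of exponents in Theorem \ref{main2}(c) is optimal. The function in (i) is $\vp$ plus a small Hermite component. Perturbations of this kind were recently used in \cite{H,LQ,VCC} to disprove the entropy and majorization conjectures for mixed states with nonnegative Wigner function. Part (i) shows that majorization fails even in the smaller class of functions $|A(f)|^2$, where the entropy bound is true \cite{L1}.

We also settle the endpoint that is missing from the compactness statement of \cite[Theorem 1.1]{NRT}.

\begin{proposition}\label{endpoint}
For every $\Omega$, each normalized maximizing sequence for $L_1(\Omega)$ has a subsequence that converges in $L^2$, after suitable time-frequency shifts, to a maximizer.
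\end{proposition}

The proof of Theorem \ref{main} rests on a sharp estimate for the part of $|A(f,g)|$ near its largest possible value (Proposition \ref{peak}). Once $\Omega$ may vary, the problem is invariant under the whole symplectic group, and high superlevel sets could a priori be scattered over phase space. We recover compactness from a sumset lemma of Freiman type and the commutation relations. We then analyze the problem near the Gaussians, following the general strategy of Bianchi and Egnell \cite{BE}. Lower levels can violate the Gaussian bound, but only by $O(\delta^2)$, and for large $p$ they carry too little weight to matter. For part (c) we prove a quadratic stability estimate for Lieb's inequality (Theorem \ref{liebstab}). A qualitative version for $p=4$ and $f=g$ is contained in Neuman's work on Gowers norms \cite{Neu}.

The constants $m_0,m_1,p_0,c$ come from compactness arguments, and we do not determine the value of $p_*$. For each $2<p<p_*$, Theorem \ref{main2} shows that $\vp$ is optimal on the centered balls whose radius lies outside a compact subset of $(0,\infty)$. The remaining radii are left open, unless $p$ is an even integer (Remark \ref{even}).

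Section \ref{prelim} collects the tools. In Section \ref{secmain} we prove Theorem \ref{main} and parts (a), (b) of Theorem \ref{main2}. Section \ref{secprop}, which is independent of Section \ref{secmain}, contains the proofs of the two propositions. Part (c) is proved in Section \ref{secvar}.

\section{Notation and preliminary results}\label{prelim}

\subsection{General notation}
The norm and inner product of $L^2(\rd)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Implied constants may depend on $d$. For $z=(x,\omega)\in\rdd$ and $s>0$ we put
\[
\zeta=\sqrt\pi(x+i\omega),\qquad \tau=|\zeta|^2=\pi|z|^2,\qquad D_s=\{\tau<s\},\qquad \kappa=\frac1{(d+1)!}.
\]
Then
\[
|D_s|=\frac{s^d}{d!},\qquad \int(s-\tau)_+\,dz=\kappa s^{d+1},\qquad \int_{D_s}\tau\,dz=d\kappa s^{d+1}.
\]
Given unit vectors $f,g$, we write
\[
F=|A(f,g)|^2,\qquad G=|A(\vp)|^2=e^{-\tau},\qquad \delta=\delta(f,g),\qquad q=p/2 .
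\]
Note that $\delta\leq2$.

\subsection{Tools from time-frequency analysis}
We refer to \cite{F} for the following facts. Let $\rho(z)g(t)=e^{-\pi ix\cdot\omega}e^{2\pi it\cdot\omega}g(t-x)$. Then $A(f,g)(z)=\langle f,\rho(z)g\rangle$ and
\begin{equation}\label{weyl}
\rho(z)\rho(z')=e^{\pi i[z,z']}\rho(z+z'),\qquad [z,z']=x'\cdot\omega-x\cdot\omega'.
\end{equation}
The function $A(f,g)$ is continuous, vanishes at infinity, and satisfies $\|A(f,g)\|_{L^\infty}\leq\|A(f,g)\|_{L^2}=\|f\|\|g\|$.

\subsubsection*{Symmetries}
A \emph{symmetry} is a map $(f,g)\mapsto(c_1\rho(z_1)Uf,c_2\rho(z_2)Ug)$, where $|c_1|=|c_2|=1$ and $U$ is metaplectic. It composes $F$ with an affine symplectic map, which is linear if $z_1=z_2$, and every linear symplectic map arises in this way. The set $\cG$ is the orbit of $(\vp,\vp)$, so symmetries preserve $\delta$. We will use Williamson's theorem \cite{dG}: a positive definite quadratic form on $\rdd$ can be brought to the form $\sum_j\nu_j(x_j^2+\omega_j^2)$ by a linear symplectic map.

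\subsubsection*{Hermite expansions}
Let $\vp_\alpha$ be the Hermite functions, with $\vp_0=\vp$. Let $\cH_k$ be the span of those with $|\alpha|=k$, and let $h_k$ be the projection of $h$ onto $\cH_k$. In terms of the annihilation operators $Z_j=\sqrt\pi\,t_j+\partial_j/(2\sqrt\pi)$, we have $\rho(z)=e^{iX_z}$ with $iX_z=\zeta\cdot Z^*-\bar\zeta\cdot Z$. If $X_zh\in L^2$ for every $z$, the mean of $\|X_zh\|^2$ on a centered sphere is
\begin{equation}\label{mean}
\frac\tau d\sum_j\big(\|Z_jh\|^2+\|Z_j^*h\|^2\big)=\frac\tau d\sum_k(2k+d)\|h_k\|^2 .
\end{equation}
With the Bargmann transform $\cB h(\zeta)=\sum_\alpha\langle h,\vp_\alpha\rangle\zeta^\alpha/\sqrt{\alpha!}$, we have
\[
A(h,\vp)=e^{-\tau/2}\cB h(\bar\zeta),\qquad A(\vp,h)=e^{-\tau/2}\overline{\cB h(-\bar\zeta)}.
\]

\begin{lemma}\label{normal}
If $f,g$ are unit vectors and $\delta<1$, then after a symmetry
\[
f=a\vp+h,\qquad g=b\vp+h',\qquad a,b>0,\qquad h,h'\perp\cH_0\oplus\cH_1,\qquad h_2'=-h_2 .
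\]
The number $\eta=(\|h\|^2+\|h'\|^2)^{1/2}$ satisfies $\eta^2\leq\delta^2\leq2\eta^2$.
\end{lemma}
\begin{proof}
If $U$ corresponds to the symplectic matrix $S$, Moyal's identity gives
\[
|\langle\rho(z)U\vp,\rho(z')\vp\rangle|^2\leq\int|A(U\vp)||A(\vp)|=\det\big((I+S^TS)/2\big)^{-1/2}.
\]
It follows that $\rho(z)U\vp\rightharpoonup0$ as $(z,S)\to\infty$. Since $\delta<1$, the distance to $\cG$ is therefore attained, and we may suppose that it is attained at $(\vp,\vp)$. Then $\Re\langle f,\gamma\rangle+\Re\langle g,\gamma'\rangle$ is stationary on $\cG$ at $(\gamma,\gamma')=(\vp,\vp)$.

Varying the two phases shows that $a=\langle f,\vp\rangle$ and $b=\langle g,\vp\rangle$ are real. Varying the two complex linear coefficients gives $f,g\perp\cH_1$, and varying the common matrix $M$ gives $f+g\perp\cH_2$. The remaining claims follow from $\delta^2=2(1-a)+2(1-b)$ and $\eta^2=(1-a^2)+(1-b^2)$.
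\end{proof}

For a pair in this \emph{normal form},
\begin{equation}\label{expand}
\begin{gathered}
e^{\tau/2}A(f,g)=ab+u+v,\\
u=b\,\cB h(\bar\zeta)+a\,\overline{\cB h'(-\bar\zeta)},\qquad v=e^{\tau/2}A(h,h').
\end{gathered}
\end{equation}
Here $ab=1-\eta^2/2+O(\eta^4)$, and $u$ has mean zero on every centered sphere.

\subsection{A compactness criterion}
\begin{lemma}\label{compact}
Let $\eps_n\to0$ and let $f_n$ be bounded in $L^2(\rd)$.

{\rm (i)} If $\|f_n\|=1$ and $1-|A(f_n)(z)|^2\leq C(\eps_n+|z|)^2$ for all $z$ and $n$, then $\rho(z_n)f_n$ has a convergent subsequence, for suitable $z_n$.

{\rm (ii)} If $\|\rho(z)f_n-f_n\|\leq C(\eps_n+|z|)$ for all $z$ and $n$, then $f_n$ has a convergent subsequence.
\end{lemma}
\begin{proof}
(i) The function $Q_n=|A(f_n,\vp)|^2$ is a probability density. By Moyal's identity, the symplectic Fourier transform of $Q_n*Q_n(-\cdot)$ is $|A(f_n)|^2G$. The hypothesis and L\'evy's truncation inequality show that these convolutions are tight. Hence for each $\theta>0$ there is $R$ such that every $Q_n$ gives mass at least $1-\theta$ to some ball of radius $R$. Two balls of mass greater than $1/2$ intersect, so the $Q_n$ become tight after shifting $f_n$. Along a subsequence $f_n\rightharpoonup f$, and $Q_n\to|A(f,\vp)|^2$ pointwise and boundedly. Tightness gives $\|f\|=1$, so the convergence is strong.

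(ii) The average $T_r$ of $\rho(z)$ over $|z|<r$ is a Hilbert--Schmidt operator, and $\limsup_n\|T_rf_n-f_n\|\leq Cr$. Hence the sequence is totally bounded.
\end{proof}

\subsection{Level sets}
For $q>0$ and $0<\lambda<1$ set
\[
M_q(\lambda)=\int(G^q-\lambda^q)_+,\qquad \Delta_q(\lambda)=\int(F^q-\lambda^q)_+-M_q(\lambda).
\]
Choose $\lambda$ so that $\Omega^*=\{G>\lambda\}$. Since $F^q\leq\lambda^q+(F^q-\lambda^q)_+$,
\begin{equation}\label{bathtub}
\int_\Omega F^q-\int_{\Omega^*}G^q\leq\Delta_q(\lambda).
\end{equation}
Moreover, for $0<r<q$,
\begin{equation}\label{layer}
\Delta_q(\lambda)=\frac qr\Big(\lambda^{q-r}\Delta_r(\lambda)+(q-r)\int_\lambda^1\mu^{q-r-1}\Delta_r(\mu)\,d\mu\Big).
\end{equation}
Indeed, differentiation in $y$ shows that the same identity relates $(y^q-\lambda^q)_+$ to the functions $(y^r-\mu^r)_+$, for $0\leq y\leq1$.

\section{Proof of the main result (Theorem \ref{main})}\label{secmain}

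We write $K^{(m)}=K+\dots+K$, with $m$ summands. Macbeath's theorem \cite{M} states that $|K_1+K_2|\geq\min\{1,|K_1|+|K_2|\}$ for nonempty compact subsets of the torus $\R^N/\mathbb Z^N$.

\begin{lemma}\label{sumset}
Given $N$ and $\Lambda>0$, there is an integer $j$ with the following property. Let $K\subset\R^N$ be compact, with $0\in K=-K$ and $|K|>0$. If $|K^{(m)}|\leq\Lambda m^N|K|$ for some $m\geq j$, then $K\subset E\subset K^{(j)}$ for some centered ellipsoid $E$.
\end{lemma}
\begin{proof}
Choose $N$ points of $K$ whose determinant has the largest modulus. After a linear map they are the standard basis, and Cramer's rule gives $K\subset[-1,1]^N$. The image of $K$ in the torus has measure at least $2^{-N}|K|$. Hence the image of $K^{(l)}$ has measure at least $\min\{1,l2^{-N}|K|\}$.

For $l=\lfloor m/(N+1)\rfloor$ we have $K^{(m)}\supset K^{(l)}+\{0,\dots,l\}^N$. Thus each coset of $\mathbb Z^N$ that meets $K^{(l)}$ contains at least $(l+1)^N$ points of $K^{(m)}$. Therefore
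\[
\min\{1,l2^{-N}|K|\}\leq(l+1)^{-N}|K^{(m)}|\leq\Lambda'|K|,\qquad\Lambda'=\Lambda(N+1)^N.
\]
If $j$ is large, then $l>2^N\Lambda'$, and this forces $|K|\geq1/\Lambda'$. For $l_0=\lceil2^N\Lambda'\rceil$, the image of $K^{(l_0)}$ is then compact and of full measure, so it is the whole torus.

Let $E$ be the closed centered ball of radius $\sqrt N$. Each point of $E$ is the sum of a point of $K^{(l_0)}$ and an integer vector with entries bounded by $l_0+N$. Hence $K\subset E\subset K^{(j)}$ as soon as $j\geq l_0+N(l_0+N)$.
\end{proof}

For unit vectors let $\vartheta(f,g)=(1-|\langle f,g\rangle|^2)^{1/2}$. This is the operator norm of the difference of the associated rank-one projections, so it satisfies the triangle inequality. Consequently
\[
\vartheta_f(z):=\vartheta(f,\rho(z)f)=(1-|A(f)(z)|^2)^{1/2}
\]
is even and subadditive.

\begin{lemma}\label{frame}
Given $\sigma>0$, there are $C,r_0>0$ with the following property. Let $\|f\|=1$ and $0<r\leq r_0$, and suppose that $|\{\vartheta_f\leq r\}|\geq\sigma r^{2d}$. Then, after applying a metaplectic operator to $f$,
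\[
\{\vartheta_f\leq r\}\subset\{|z|\leq Cr\},\qquad \vartheta_f(z)\leq C(r+|z|)\quad(z\in\rdd).
\]
\end{lemma}
\begin{proof}
Constants here may depend on $\sigma$. Let $K=\{\vartheta_f\leq r\}$, a compact set, and let $m=\lfloor1/(2r)\rfloor$. On $K^{(m)}$ we have $|A(f)|^2\geq3/4$, so $|K^{(m)}|\leq4/3\lesssim m^{2d}|K|$. For small $r_0$, Lemma \ref{sumset} gives a centered ellipsoid $E\supset K$ on which $\vartheta_f\leq jr$.

For $z,z'\in E$, decompose $\rho(-z)f$ and $\rho(z')f$ along $f$ and $f^\perp$. This yields
\[
|\langle f,\rho(z)\rho(z')f\rangle-A(f)(z)A(f)(z')|\leq j^2r^2.
\]
Exchanging $z,z'$ and using \eqref{weyl}, we obtain $|e^{2\pi i[z,z']}-1|\lesssim r^2$. The set $E\times E$ is connected and contains the origin, so $|[z,z']|\lesssim r^2$ on it, provided $r_0$ is small.

By Williamson's theorem we may assume $E=\{\sum_i(x_i^2+\omega_i^2)/r_i^2\leq1\}$. The last bound gives $r_i\lesssim r$ for each $i$, while $\prod_ir_i^2\gtrsim|K|\gtrsim r^{2d}$. Hence all the $r_i$ are comparable to $r$. This proves the inclusion, and the second assertion follows by subadditivity.
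\end{proof}

The following estimate is the heart of the argument.

\begin{proposition}\label{peak}
There exist $s_0,c_0>0$, depending only on $d$, such that for all unit vectors $f,g$ and all $0<s\leq s_0$,
\[
\int(s+\log F)_+\leq(1-c_0\delta^2)\int(s+\log G)_+ .
\]
\end{proposition}
\begin{proof}
If this is false, there are $s_n\to0$ and pairs $(f_n,g_n)$ such that
\begin{equation}\label{contra}
I_n:=\int(s_n+\log F_n)_+>(1-\delta_n^2/n)\,\kappa s_n^{d+1}.
\end{equation}
The strict inequality implies $\delta_n>0$. Put $\eps_n=\sqrt{s_n}$ and $E_n=\{F_n>e^{-s_n}\}$. We pass to subsequences without changing the notation.

\smallskip\noindent{\bf Step 1.} \emph{Compactness.}

The integrand in \eqref{contra} is at most $s_n$, so $|E_n|\gtrsim\eps_n^{2d}$. Shift $g_n$ so that $0\in E_n$. For $z\in E_n$ we have $\vartheta(f_n,\rho(z)g_n)\leq\eps_n$, whence
\[
\vartheta_{f_n}(z)\leq\vartheta(f_n,\rho(z)g_n)+\vartheta(g_n,f_n)\leq2\eps_n .
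\]
We use Lemma \ref{frame} with $r=2\eps_n$ and then Lemma \ref{compact}(i), applying the same operators to $f_n$ and $g_n$. We obtain
\begin{equation}\label{step1}
E_n\subset\{|z|\leq C\eps_n\},\qquad\vartheta_{f_n}(z)\leq C(\eps_n+|z|),\qquad f_n\to f\ \text{ in }L^2 .
\end{equation}
Choose the phase of $g_n$ so that $\langle f_n,g_n\rangle>0$. Then $\|g_n-f_n\|^2\leq2\eps_n^2$. So $g_n\to f$, and we may assume $(g_n-f_n)/\eps_n\rightharpoonup\xi$ in $L^2$.

\smallskip\noindent{\bf Step 2.} \emph{The limit is a Gaussian.}

Fix $w\in\rdd$, and let $y_n(w)$ be the component of $\eps_n^{-1}\rho(\eps_nw)g_n$ orthogonal to $f_n$. Then
\[
\|y_n(w)\|^2=\eps_n^{-2}(1-F_n(\eps_nw)),
\]
which is bounded in $n$ by \eqref{step1} and the triangle inequality for $\vartheta$. For suitable scalars $c_n$,
\[
y_n(w)=\frac{\rho(\eps_nw)-I}{\eps_n}\,g_n+\frac{g_n-f_n}{\eps_n}+c_nf_n .
\]
The first term tends to $iX_wf$ in $\mathcal S'(\rd)$. Testing against a Schwartz function not orthogonal to $f$ shows that $c_n$ is bounded. Thus every weak limit point of $y_n(w)$ has the form $iX_wf+\xi+cf$. In particular $X_wf\in L^2$. If $P$ denotes the projection onto $f^\perp$, then
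\[
\liminf_n\|y_n(w)\|\geq\|P(iX_wf+\xi)\| .
\]
Since $\log F_n\leq F_n-1$, we have $I_n\leq s_n^{d+1}\int_{|w|\leq C}(1-\|y_n(w)\|^2)_+\,dw$. By \eqref{contra} and the reverse Fatou lemma,
\begin{equation}\label{det}
\kappa\leq\int\big(1-\|P(iX_wf+\xi)\|^2\big)_+\,dw\leq\int\big(1-\|PX_wf\|^2\big)_+\,dw .
\end{equation}
The second inequality follows by completing the square in $w$ and translating.

We now use the standard proof of Robertson's uncertainty inequality. The form $\|PX_wf\|^2$ is positive definite, because $X_w$ has no eigenfunction in $L^2$ for $w\neq0$. It is unchanged by shifts of $f$, so we may assume $\langle X_wf,f\rangle=0$ for all $w$. After a metaplectic transformation it equals $\sum_j\nu_j|\zeta_j|^2$. Averaging in the argument of $\zeta_j$ gives
\[
\nu_j=\|Z_jf\|^2+\|Z_j^*f\|^2=1+2\|Z_jf\|^2 .
\]
The last integral in \eqref{det} is $\kappa/\prod_j\nu_j$. Hence $Z_jf=0$ for every $j$, and $f$ is a Gaussian. We conclude that $\delta_n\to0$.

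\smallskip\noindent{\bf Step 3.} \emph{Expansion near the Gaussian.}

Now put $(f_n,g_n)$ in the normal form of Lemma \ref{normal}. This does not affect \eqref{contra}. We mostly omit the index $n$, keeping in mind that $\eta\to0$ and $s\to0$.

We first check that $E_n\subset D_{2s}$ for large $n$. Since $F\to G$ uniformly, $\sup_{E_n}|z|\to0$. For $z\neq0$, the unit vector $e=|\zeta|^{-1}\zeta\cdot Z^*\vp$ lies in $\cH_1$, so it is orthogonal to $f$ and to $h'$. By Bessel's inequality $1-F(z)\geq|\langle\rho(z)g,e\rangle|^2$, and
\[
\langle\rho(z)g,e\rangle=b|\zeta|e^{-\tau/2}+\langle h',\rho(-z)e-e\rangle=|\zeta|\big(be^{-\tau/2}+O(\eta)\big).
\]
Hence $(1-o(1))\tau\leq1-F<s$ on $E_n$, as required.

The following estimates are uniform on $D_{2s}$. In \eqref{expand} we have $u=O(\eta s)$, and the terms of degree at least $3$ in $u$ contribute $O(\eta s^{3/2})$. Since $h_2'=-h_2$, the terms of degree $2$ have real part $(b-a)\Re\cB h_2(\bar\zeta)=O(\eta^3s)$. Also $v=O(\eta^2)$. Therefore
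\[
\Re u=o(\eta s),\qquad|u|^2+|uv|=o(\eta^2s).
\]
Let $v_0=A(h,h')$ and $\Gamma(z)=\|bh-a\rho(z)h'\|$. From $a^2+\|h\|^2=b^2+\|h'\|^2=1$ we get
\[
1-|ab+v_0|^2=\Gamma^2+\|h\|^2\|h'\|^2-|v_0|^2\geq\Gamma^2 .
\]
Since $2|v_0|\leq\eta^2$, we also have
\[
|ab+v|^2-|ab+v_0|^2=2ab(e^{\tau/2}-1)\Re v_0+(e^\tau-1)|v_0|^2\leq\tfrac12\eta^2\tau+o(\eta^2s).
\]
Combining these estimates with $\log F\leq-\tau+|ab+u+v|^2-1$ gives
\[
s+\log F\leq Y-\Gamma^2,\qquad Y=s-\tau+R,\qquad R=\tfrac12\eta^2\tau+2ab\Re u+o(\eta^2s).
\]

We have $\sup|R|=o(\eta s)$. The difference $Y_+-Y\chi_{D_s}$ is at most $|R|$, and it vanishes unless $|s-\tau|\leq|R|$. Its integral is thus $o(\eta s)\cdot o(\eta s^d)$. Since $u$ has mean zero on spheres,
\[
\int_{D_{2s}}Y_+\leq\kappa s^{d+1}\big(1+(d/2+o(1))\eta^2\big).
\]
Finally, $(Y-\Gamma^2)_+=Y_+-\min\{Y_+,\Gamma^2\}$. From \eqref{contra} and $\delta^2\leq2\eta^2$ we deduce
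\begin{equation}\label{upper}
\limsup_nJ_n\leq\frac{d\kappa}2,\qquad J_n:=\frac1{\eta^2s^{d+1}}\int_{D_s}\min\{Y_+,\Gamma^2\}.
\end{equation}

\smallskip\noindent{\bf Step 4.} \emph{The spectral gap.}

Set $H_n=bh/\eta$ and $H_n'=ah'/\eta$, so that $\|H_n\|^2+\|H_n'\|^2\to1$. Rescaling gives $J_n=\int_{D_1}\min\{Y_n,\Gamma_n^2\}\,dw$, where
\[
Y_n(w)=\frac{Y_+(\eps_nw)}{\eta^2s},\qquad\Gamma_n(w)=\frac{\|\rho(\eps_nw)H_n'-H_n\|}{\eps_n}.
\]
Here $Y_n\to\infty$ locally uniformly in $D_1$. By \eqref{upper} and Chebyshev's inequality there is $C$ such that, for large $n$, the set $W_n=\{w\in D_{1/2}:\Gamma_n(w)\leq C\}$ has measure at least $\frac34|D_{1/2}|$. Hence $W_n-W_n$ contains a centered ball of fixed radius. For $w$ in this ball, \eqref{weyl} gives $\|\rho(\eps_nw)H_n'-H_n'\|\leq2C\eps_n+O(\eps_n^2)$. Iterating along rays, and then using one point of $W_n$, we obtain
\[
\|\rho(z)H_n'-H_n'\|\lesssim\eps_n+|z|\quad(z\in\rdd),\qquad\|H_n'-H_n\|\lesssim\eps_n .
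\]

By Lemma \ref{compact}(ii) we may assume that $H_n$ and $H_n'$ converge to the same function $H$, and that $(H_n'-H_n)/\eps_n\rightharpoonup\xi'$. Then $\|H\|^2=1/2$ and $H\perp\cH_0\oplus\cH_1$. As in Step 2, $X_wH\in L^2$ and $\liminf_n\Gamma_n(w)\geq\|iX_wH+\xi'\|$ for every $w$. Fatou's lemma, the oddness of the cross term, and \eqref{mean} yield
\[
\liminf_nJ_n\geq\int_{D_1}\|iX_wH+\xi'\|^2dw\geq\int_{D_1}\|X_wH\|^2dw\geq\frac{(d+4)\kappa}2 .
\]
This contradicts \eqref{upper}.
\end{proof}

For $0\leq y\leq1$ and $q,s>0$, Taylor's formula in the variable $\log y$ reads
\[
(y^q-e^{-qs})_+=qe^{-qs}(s+\log y)_++q^2\int_0^se^{-q\sigma}(\sigma+\log y)_+\,d\sigma .
\]
With $\lambda_0=e^{-s_0}$, Proposition \ref{peak} therefore implies
\begin{equation}\label{high}
\Delta_q(\lambda)\leq-c_0\delta^2M_q(\lambda)\qquad(q>0,\ \lambda_0\leq\lambda<1).
\end{equation}
At the other levels a rough bound is enough.

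\begin{lemma}\label{rough}
For all unit vectors $f,g$ and all $s>0$, we have $|\Delta_1(e^{-s})|\lesssim(1+s)^{d-1}\delta^2$.
\end{lemma}
\begin{proof}
Since $|\Delta_1|\leq1$, we may assume that $\delta<1$ and that $(f,g)$ is in normal form. Put $\lambda=e^{-s}$ and $V=A(f,g)-A(\vp)$, so that $\|V\|_{L^2}+\|V\|_{L^\infty}\lesssim\eta$. By \eqref{expand},
\[
F-G=2(ab-1)G+2G\Re u+2\sqrt G\,\Re A(h,h')+|V|^2 .
\]
The second term has integral zero on $D_s$, and the others are $O(\eta^2)$ in $L^1(\rdd)$. If $\Sigma$ is the symmetric difference of $\{F>\lambda\}$ and $D_s$, it follows that
\[
\Delta_1(\lambda)=\int_{D_s}(F-G)+\int_\Sigma|F-\lambda|=O(\eta^2)+\int_\Sigma|F-\lambda| .
\]
On $\Sigma$ the number $\sqrt\lambda$ lies between $\sqrt F$ and $\sqrt G$, so it is within $|V|$ of both. In particular $|F-\lambda|\leq|V|(2\sqrt\lambda+|V|)$.

The part of $\Sigma$ where $|V|\geq\sqrt\lambda/2$ contributes at most $5\|V\|_{L^2}^2$. On the remaining part we have $|F-\lambda|\lesssim\eta\sqrt\lambda$ and $|\tau-s|\lesssim\min\{1,\eta/\sqrt\lambda\}$. That part has measure $\lesssim(1+s)^{d-1}\eta/\sqrt\lambda$, and the estimate follows.
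\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, parts (a) and (b)]
Part (a), with $m_0=|D_{s_0}|$, follows from \eqref{bathtub} and \eqref{high}, since $M_q(e^{-s})\geq qe^{-qs}\kappa s^{d+1}$.

For (b) it remains to consider $\lambda<\lambda_0$. Lemma \ref{rough} gives $\Delta_1(\mu)\leq C\delta^2/\mu$. Let $\lambda_1=(1+\lambda_0)/2$ and $q\geq3$. In \eqref{layer} with $r=1$, we use this bound below $\lambda_0$ and \eqref{high} above $\lambda_0$. We obtain
\begin{equation}\label{largeq}
\Delta_q(\lambda)\leq q\delta^2\Big(3C\lambda_0^{q-2}-c_0M_1(\lambda_1)\big(\lambda_1^{q-1}-\lambda_0^{q-1}\big)\Big).
\end{equation}
The expression in parentheses does not depend on $\lambda$. Since $\lambda_1>\lambda_0$, it is negative for all sufficiently large $q$. We conclude by \eqref{bathtub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal P$ be the set of $p\in(0,\infty)$ for which \eqref{FK} always holds. Then $p\in\mathcal P$ if and only if $\Delta_{p/2}(\lambda)\leq0$ for all $\lambda\in(0,1)$ and all unit vectors $f=g$. One implication is \eqref{bathtub}. For the other, take $\Omega=\{F>\lambda\}$ and note that
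\[
\int_\Omega(F^q-\lambda^q)\leq\int_{\Omega^*}(G^q-\lambda^q)\leq M_q(\lambda).
\]
By \eqref{layer}, if $p\in\mathcal P$ then every larger exponent is in $\mathcal P$. By dominated convergence, $\mathcal P$ is closed in $(0,\infty)$. It contains $p_0$, and by Proposition \ref{counter}(i) it does not contain $2$. Hence $\mathcal P=[p_*,\infty)$ with $2<p_*\leq p_0$.

Let $p>p_*$ and $\|f\|=1$. Formula \eqref{layer} with $r=p_*/2$, together with \eqref{high}, shows that $\Delta_q(\lambda)<0$ for every $\lambda$ unless $\delta=0$. Equality in \eqref{FK} therefore forces $f$ to be a Gaussian. In that case $F=G\circ S$ with $S$ symplectic, and equality holds exactly when $\Omega=S^{-1}\Omega^*$ up to a null set. If $\Omega$ is a centered ball, this means that $S$ is orthogonal, that is, $f$ is a multiple of a time-frequency shift of $\vp$.
\end{proof}

\begin{remark}
The same proof gives a critical exponent in $[p_*,p_0]$ for the version of \eqref{FK} with two different functions.
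\end{remark}

\section{Proofs of Propositions \ref{counter} and \ref{endpoint}}\label{secprop}

\begin{proof}[Proof of Proposition \ref{counter}]
(i) Write $m=s^d/d!$, so that $s>2d+4$. Let
\[
f_\eps=\frac{\vp+\eps\vp_{(4,0,\dots,0)}}{\sqrt{1+\eps^2}},\qquad\psi=\frac{2\Re\zeta_1^4}{\sqrt{24}},\qquad\ell=\sum_{j=0}^4(-1)^j\binom4j\frac{|\zeta_1|^{2j}}{j!}.
\]
The Laguerre formula for the ambiguity function of a Hermite function \cite{F} gives $A(f_\eps)=e^{-\tau/2}(1+\eps\psi+\eps^2\ell)/(1+\eps^2)$. Thus, locally uniformly,
\[
F_\eps:=|A(f_\eps)|^2=G\big(1+2\eps\psi+\eps^2(\psi^2+2\ell-2)\big)+O(\eps^3).
\]
On a centered sphere, $|\zeta_1|^{2j}/j!$ has mean $\tau^j(d-1)!/(d+j-1)!$. Also, $\psi$ has mean zero, and $\psi^2$ has the same mean as $2|\zeta_1|^8/4!$. With $\beta_i=e^{-s}s^i/i!$ we therefore have
\[
T_j:=\int_{D_s}G\,\frac{|\zeta_1|^{2j}}{j!}=1-\sum_{i<d+j}\beta_i,
\]
and
\begin{align*}
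\int_{D_s}(F_\eps-G)&=\eps^2(4T_4-8T_3+12T_2-8T_1)+O(\eps^3)\\
&=\eps^2(-4\beta_{d+3}+4\beta_{d+2}-8\beta_{d+1})+O(\eps^3).
\end{align*}

Next we move the boundary. In the coordinates $y=\tau^d/d!$ and $\theta=z/|z|$, Lebesgue measure is $dy\,d\theta$, where $d\theta$ is the uniform probability on the sphere. Let $\mu=s^{d-1}/(d-1)!$, let $\psi_s(\theta)$ be the restriction of $\psi$ to $\{\tau=s\}$, and set
\[
\Omega_\eps=\{y<m+2\eps\mu\psi_s(\theta)\}.
\]
For small $\eps$ this set has measure $m$. Since $\partial_yG=-e^{-s}/\mu$ at $y=m$,
\begin{align*}
\int_{\Omega_\eps}F_\eps-\int_{D_s}F_\eps&=\mu e^{-s}\int\big(2\eps\psi_s+4\eps^2\psi_s^2-2\eps^2\psi_s^2\big)\,d\theta+O(\eps^3)\\
&=4\eps^2\beta_{d+3}+O(\eps^3).
\end{align*}
Adding the two contributions, we find
\[
\int_{\Omega_\eps}F_\eps-\int_{D_s}G=4\eps^2\beta_{d+1}\Big(\frac s{d+2}-2\Big)+O(\eps^3),
\]
which is positive for small $\eps\neq0$.

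(ii) Let $f=\vp+\eps\rho(w)\vp$. Then $A(f)$ is a sum of four terms, with moduli $\sqrt G$, $\eps^2\sqrt G$ and $\eps\sqrt{G(\cdot\pm w)}$. Applying Fatou's lemma around $0$, $w$ and $-w$, we get
\[
\liminf_{|w|\to\infty}\frac{\|A(f)\|_{L^p}^p}{\|f\|^{2p}}\geq\frac{(1-\eps^2)^p+2\eps^p}{(1+\eps^2)^p}\,\|A(\vp)\|_{L^p}^p .
\]
For $p<2$ and small $\eps>0$ the factor on the right exceeds $1$. Fix such an $\eps$ and a large $w$. The claim then follows by monotone convergence in the radius.
\end{proof}

\begin{proof}[Proof of Proposition \ref{endpoint}]
Write $L=L_1(\Omega)>0$. We first show that every maximizer $f$ satisfies $A(f)\neq0$ almost everywhere on $\Omega$. Let $\Sigma=\Omega\cap\{A(f)=0\}$, let $h\in L^2$, and put $B=A(f,h)+A(h,f)$. Adding the two inequalities $\|A(f\pm\eps h)\|_{L^1(\Omega)}\leq L\|f\pm\eps h\|^2$ gives
\[
2L+2\eps\int_\Sigma|B|\leq2L+O(\eps^2)\qquad(\eps\downarrow0).
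\]
So $B=0$ almost everywhere on $\Sigma$. Replacing $h$ by $ih$, we see that $A(h,f)=0$ almost everywhere on $\Sigma$. If $\Sigma$ had a density point $z_0$, the choice $h=\rho(z_0)f$ would contradict this. Hence $|\Sigma|=0$.

Now let $f^{(n)}$ be a normalized maximizing sequence. The profile decomposition in \cite[Sections 2.3 and 3]{NRT} provides a subsequence, functions $f_j$ and points $z_j^{(n)}$ with the following properties, after adjusting phases. First, $\sum_j\|f_j\|^2\leq1$ and $\rho(-z_j^{(n)})f^{(n)}\rightharpoonup f_j$. Second, $|z_j^{(n)}-z_l^{(n)}|\to\infty$ if $j\neq l$ and $f_j,f_l\neq0$. Third,
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\|A(f^{(n)})-S_k^{(n)}\|_{L^1(\Omega)}=0,\qquad S_k^{(n)}=\sum_{j\leq k}A(\rho(z_j^{(n)})f_j).
\]
The terms of $S_k^{(n)}$ are modulations of the $A(f_j)$, with mutually diverging frequencies. Put $W_k=(\sum_{j\leq k}|A(f_j)|^2)^{1/2}$. By Cauchy--Schwarz and the Riemann--Lebesgue lemma,
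\[
\Big(\int_\Omega|S_k^{(n)}|\Big)^2\leq\int_\Omega W_k\cdot\int_{\Omega\cap\{W_k>0\}}\frac{|S_k^{(n)}|^2}{W_k}\longrightarrow\Big(\int_\Omega W_k\Big)^2 .
\]
Consequently
\[
L\leq\int_\Omega\Big(\sum_j|A(f_j)|^2\Big)^{1/2}\leq\sum_j\int_\Omega|A(f_j)|\leq L\sum_j\|f_j\|^2\leq L .
\]
Equality in the third inequality shows that each nonzero profile is a multiple of a maximizer. Equality in the second shows that $A(f_j)A(f_l)=0$ almost everywhere on $\Omega$ for $j\neq l$. By the first part of the proof, only one profile is nonzero. It has norm $1$, so the weak convergence to it is strong.
\end{proof}

\section{Variations on the main result}\label{secvar}

\subsection{Stability of Lieb's inequality}
\begin{theorem}\label{liebstab}
For every $2<p<\infty$ there is $c=c(p,d)>0$ such that, for all unit vectors $f,g$,
\[
\int_{\rdd}|A(f,g)|^p\leq(2/p)^d-c\,\delta(f,g)^2 .
\]
\end{theorem}

For $p\geq p_0$ this follows from \eqref{largeq} by letting $\lambda\to0$. For the other exponents we use two known results.
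\begin{itemize}
\item For $p>2$, the extremizers of the sharp Hausdorff--Young inequality $\|\hat\psi\|_{L^p}\leq C_p\|\psi\|_{L^{p'}}$ are exactly the Gaussians with real matrix $M$ \cite{B,L2}.
\item Consider the sharp Young inequality $L^\sigma*L^\sigma\to L^{\sigma/(2-\sigma)}$, with $1<\sigma<2$. Along any normalized extremizing sequence, the distance in $L^\sigma\times L^\sigma$ to the set of extremizing pairs tends to zero \cite[Theorem 1.1]{C}. These pairs are $(c_1e^{-|L(t-t_1)|^2},c_2e^{-|L(t-t_2)|^2})$, with $L$ real and invertible.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{liebstab}]
\noindent{\bf Step 1.} \emph{The estimate for small $\delta$.}

Use the normal form, and let $d\nu=q^de^{-q\tau}dz$. The functional $\|\cdot\|_{L^p}^p$ is of class $C^2$ on $L^p$, and $\|A(f,g)-A(\vp)\|_{L^p}\lesssim\eta$. Put $u_0=\cB h(\bar\zeta)+\overline{\cB h'(-\bar\zeta)}$. Taylor's formula and \eqref{expand} give
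\[
q^d\int F^q=1-q\eta^2+\int\big(2q\Re v+q^2|u_0|^2+q(q-1)\Re u_0^2\big)\,d\nu+o(\eta^2).
\]
The monomials $\zeta^\alpha$ are orthogonal in $L^2(\nu)$, with squared norms $\alpha!\,q^{-|\alpha|}$. Using also $e^{\tau/2}\rho(z)=e^{\zeta\cdot Z^*}e^{-\bar\zeta\cdot Z}$ on Hermite functions, we find
\begin{gather*}
\int|u_0|^2d\nu=\sum_kq^{-k}\eta_k^2,\qquad\int u_0^2\,d\nu=2\sum_k(-q)^{-k}\langle h_k,h_k'\rangle,\\
\int v\,d\nu=\sum_k(1-1/q)^k\langle h_k,h_k'\rangle,
\end{gather*}
where $\eta_k^2=\|h_k\|^2+\|h_k'\|^2$. Hence, up to $o(\eta^2)$, the quantity $q^d\int F^q-1$ equals
\[
q\sum_{k\geq2}\Big((q^{1-k}-1)\eta_k^2+2\big((1-1/q)^k+(q-1)(-q)^{-k}\big)\Re\langle h_k,h_k'\rangle\Big).
\]
Since $h_2'=-h_2$, the summand with $k=2$ is $-2(1-1/q)\eta_2^2$. For $k\geq3$ the summand is at most $(\theta_k-1)\eta_k^2$, where $\theta_k=(2q-1)q^{-k}+(1-1/q)^k$. This sequence is strictly decreasing and $\theta_2=1$. The theorem follows for small $\delta$.

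\smallskip\noindent{\bf Step 2.} \emph{Reduction to phases.}

By Lieb's inequality, Step 1 and $\delta\leq2$, it remains to show the following: if $\int F_n^q\to q^{-d}$, then $\delta_n\to0$ along a subsequence. We prove that a subsequence is extremizing also for the exponent $p_0$, for which the theorem is known.

Let $r=p'$. Lieb's proof \cite{L1} consists of the Hausdorff--Young inequality in $\omega$,
\[
\int F_n^q\leq C_p^p\,\big\||f_n|^r*|g_n(-\cdot)|^r\big\|_{L^{p/r}}^{p/r},
\]
followed by Young's inequality with $\sigma=2/r$. Both are equalities for $(\vp,\vp)$. So the moduli form an extremizing sequence for Young's inequality. By Christ's theorem, after symmetries, $|f_n|\to\vp$ and $|g_n|\to\vp$ in $L^2$. Changing $f_n,g_n$ by $o(1)$ in $L^2$, we may assume $|f_n|=|g_n|=\vp$. Then
\[
f_n(t+x/2)\overline{g_n(t-x/2)}=e^{-\pi|x|^2/2}\psi_{n,x}(t),\qquad|\psi_{n,x}|=\gamma:=\vp^2,
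\]
and for every $P\geq2$,
\begin{equation}\label{slices}
\int|A(f_n,g_n)|^P=\int_{\rd}e^{-\pi P|x|^2/2}\,\|\hat\psi_{n,x}\|_{L^P}^P\,dx .
\end{equation}
Since $\|\hat\psi_{n,x}\|_{L^p}\leq C_p\|\gamma\|_{L^r}=\|\hat\gamma\|_{L^p}$, along a subsequence we have $\|\hat\psi_{n,x}\|_{L^p}\to\|\hat\gamma\|_{L^p}$ for almost every $x$.

\smallskip\noindent{\bf Step 3.} \emph{Change of exponent.}

Fix such an $x$, and let $\psi_n$ be any subsequence of $\psi_{n,x}$. As $\|\hat\psi_n\|_{L^2}$ is constant and $p>2$, the norms $\|\hat\psi_n\|_{L^\infty}$ are bounded below. After modulations, $|\int\psi_n|$ is bounded below. Along a further subsequence, $\phi_n=\psi_n/\gamma$ converges weak-$*$ in $L^\infty$ to some $\phi\neq0$, and $\hat\psi_n\to\widehat{\gamma\phi}$ pointwise.

Let $\mu$ be the probability measure proportional to $\gamma^rdt$. The Br\'ezis--Lieb lemma \cite{BL}, the Hausdorff--Young inequality and $r<2$ give
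\[
1\leq\|\phi\|_{L^r(\mu)}^p+\limsup_n\|\phi_n-\phi\|_{L^r(\mu)}^p\leq\|\phi\|_{L^2(\mu)}^p+\big(1-\|\phi\|_{L^2(\mu)}^2\big)^{p/2}.
\]
Since $p>2$ and $\phi\neq0$, we must have $\|\phi\|_{L^2(\mu)}=1$. Thus $\phi_n\to\phi$ in $L^2(\mu)$, $|\phi|=1$, and $\gamma\phi$ is an extremizer of the Hausdorff--Young inequality. It is therefore a unimodular multiple of a modulation of $\gamma$.

The subsequence was arbitrary, so Fatou's lemma gives $\liminf_n\|\hat\psi_{n,x}\|_{L^{p_0}}\geq\|\hat\gamma\|_{L^{p_0}}$. A second application of Fatou's lemma, in \eqref{slices}, shows that $(f_n,g_n)$ is extremizing for $p_0$. Hence $\delta_n\to0$.
\end{proof}

\subsection{Sets of large measure}
\begin{proof}[Proof of Theorem \ref{main2}, part (c)]
Here $q>1$. Put $\Delta_q(0)=\int F^q-\int G^q$, which is the limit of $\Delta_q(\lambda)$ as $\lambda\to0$. By \eqref{layer} with $r=1$,
\[
\Delta_q(\lambda)=\Delta_q(0)+q\lambda^{q-1}\Delta_1(\lambda)-q(q-1)\int_0^\lambda\mu^{q-2}\Delta_1(\mu)\,d\mu .
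\]
Theorem \ref{liebstab} and Lemma \ref{rough} give
\[
\Delta_q(\lambda)\leq\big(-c+C\lambda^{q-1}(1+\log(1/\lambda))^{d-1}\big)\delta^2,
\]
where $c,C>0$ depend only on $p$ and $d$. This is at most $-c\delta^2/2$ when $\lambda$ is small, that is, when $|\Omega|$ is large. We conclude by \eqref{bathtub}.
\end{proof}

\begin{remark}\label{even}
If $p=2k$ is an even integer, the optimality of $\vp$ on every centered ball follows from the case $p=2$ in \cite{N}. An orthogonal change of variables turns $f^{\otimes k}$ into a function $\Phi(t,t')$ on $\rd\times\R^{(k-1)d}$ such that
\[
A(f)(z/\sqrt k)^k=\int A(\Phi(\cdot,t'))(z)\,dt'.
\]
One takes the $L^2$-norm on a centered ball, and applies Minkowski's inequality and the theorem of \cite{N}.
\end{remark}

\end{document}
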